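\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\ONE}{\mathrm{ONE}}
\newcommand{\MOS}[1]{\textup{Min Ones SAT($#1$)}}

\title{Preprocessing of Min Ones Problems: Optimal Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \MOS{\Gamma} asks whether a formula over a finite Boolean constraint language~$\Gamma$ can be satisfied with at most~$k$ true variables. Kratsch and Wahlstr\"om showed that an NP-hard problem of this form has a polynomial kernel exactly when~$\Gamma$ is \emph{mergeable}, unless $\NP\subseteq\coNP/\mathrm{poly}$. Their kernel has $O(k^{d+1})$ variables, where~$d$ is the largest arity in~$\Gamma$.
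We determine the optimal bound for every $d\ge2$. Every mergeable language of arity at most~$d$ has a deterministic kernel with $O(k^{d-1})$ variables and $O(k^{d(d-1)})$ bits. Unless $\NP=\coNP$, neither bound can be improved by more than a constant factor, already for the language consisting of the positive and the negative clause of arity~$d$.
We also give a finer bound in terms of the widest clause that~$\Gamma$ defines, and the exact kernel exponent of every language of positive clauses, negative clauses, and implications. Our kernel re-encodes the instance and raises the parameter to $O(k^{d-1})$. Without raising the parameter we obtain $O(k^d)$ variables.
\end{abstract}

\section{Introduction}

A \emph{kernelization} is a polynomial-time algorithm that turns an instance $(I,k)$ of a parameterized problem into an equivalent instance whose size and parameter are bounded by a function of~$k$. The first question about a problem is whether this function can be a polynomial. If it can, the next question is which polynomial is the best possible.

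Constraint satisfaction allows us to ask both questions for many problems at once. Each finite set~$\Gamma$ of Boolean relations defines a problem \MOS{\Gamma}, in which we look for a satisfying assignment with at most~$k$ true variables. Examples are \textsc{Vertex Cover}, $d$-\textsc{Hitting Set}, and their exact and parity versions. Kratsch and Wahlstr\"om~\cite{KW} settled the first question. If~$\Gamma$ has a closure property called mergeability, then there is a kernel with $O(k^{d+1})$ variables, and hence with $O(k^{d(d+1)})$ bits, where~$d$ is the largest arity in~$\Gamma$. Otherwise the problem is in~P or has no polynomial kernel, unless $\NP\subseteq\coNP/\mathrm{poly}$. We answer the second question as a function of~$d$.

\vskip4pt
\noindent\textbf{Related work}\hskip8pt
We know of no improvement of the bound $O(k^{d+1})$ for general mergeable languages, but more is known in special cases. For $d=2$, Misra et al.~\cite{MNRS} obtain a linear number of variables by a reduction to \textsc{Vertex Cover}. For $d$-\textsc{Hitting Set}, Abu-Khzam~\cite{AK} gave a kernel with $O(k^{d-1})$ elements, and Dell and van Melkebeek~\cite{DvM} showed that $O(k^{d-\varepsilon})$ bits are impossible unless $\NP\subseteq\coNP/\mathrm{poly}$. Recently Sheng and Xiao~\cite{SX} reduced the number of elements to $O(k^{7/4}\log^{3/2}k)$, and to $O(k\log^3k)$ with randomization. They encode the instance as a CNF formula with few variables and reduce back, which raises the parameter. We follow this plan as well. Kernels for Max Ones and Exact Ones problems were classified by Kratsch, Marx, and Wahlstr\"om~\cite{KMW}. Sparsification in terms of the number of variables was studied by Jansen and Pieterse~\cite{JP} and by Chen, Jansen, and Pieterse~\cite{CJP}, whose notion of cone-definability we use.

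On the side of lower bounds, Fomin and Golovach~\cite{FG} showed that the usual hypothesis can be weakened to $\NP\ne\coNP$. Tian, Pan, and Xiao~\cite{TPX} extended their argument to obtain bounds for edge modification problems that are tight up to constant factors. Our lower bounds apply their method to a new construction.

\vskip4pt
\noindent\textbf{Our work}\hskip8pt
For every $d\ge2$ and every mergeable~$\Gamma$ of arity at most~$d$, we give a deterministic kernel with $O(k^{d-1})$ variables and $O(k^{d(d-1)})$ bits (Theorem~\ref{th:main}). Unless $\NP=\coNP$, neither $o(k^{d-1})$ variables nor $o(k^{d(d-1)})$ bits can be achieved for all such~$\Gamma$ (Theorem~\ref{th:tight}). In particular, the near-linear kernels for $d$-\textsc{Hitting Set} do not extend to mergeable languages, and the optimal exponent of the total size is quadratic in~$d$.

The bounds have a finer form. Suppose that the relations of~$\Gamma$ that are not zero-valid have arity at most~$p$, where $p\ge3$, and that the widest clause defined by~$\Gamma$ has $e\ge2$ literals. Then $O(k^{p-1})$ variables and $O(k^{e(p-1)})$ bits suffice (Theorem~\ref{th:fine}), and both bounds are optimal for every such pair $(p,e)$. For languages of positive clauses, negative clauses, and implications we find the exponent of each individual language (Corollary~\ref{cor:clauses}). If the parameter must not grow, we obtain $O(k^d)$ variables (Theorem~\ref{th:strict}).

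The kernel rests on a normal form. All choices in a minimal solution are made on $O(k^{d-1})$ variables, and the remaining variables are forced. They matter only through narrow clauses, which~$\Gamma$ can express without auxiliary variables, and through their contribution to the weight. We show that the weight can be checked with $O(k^2)$ additional variables.

\vskip4pt
\noindent\textbf{Structure of the paper}\hskip8pt
Section~\ref{sec:csp} fixes notation, and Section~\ref{sec:merge} relates mergeability to clause width. The kernels are in Section~\ref{sec:upper} and the matching lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:concl} discusses what remains open.

\section{Boolean Constraint Satisfaction Problems}\label{sec:csp}

A \emph{constraint language}~$\Gamma$ is a finite set of Boolean relations. A \emph{constraint}~$C$ applies a relation of~$\Gamma$ to a tuple of variables, possibly with repetitions. We write $V(C)$ for its set of variables and identify~$C$ with the set of its satisfying assignments to~$V(C)$. A \emph{formula}~$\F$ is a conjunction of constraints. A \emph{solution} of $(\F,k)$ is a satisfying assignment of~$\F$ with at most~$k$ true variables. The problem \MOS{\Gamma} is the following.
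\begin{quotation}
\noindent\textbf{Input:} A formula~$\F$ over~$\Gamma$ and an integer~$k$.

\noindent\textbf{Parameter:} $k$.

\noindent\textbf{Task:} Decide whether $(\F,k)$ has a solution.
\end{quotation}
We may assume that $1\le k\le|V(\F)|$ and that no relation is empty. Constants in $O$-notation may depend on~$\Gamma$. We write $[n]=\{1,\dots,n\}$. The $r$-ary relations $\OR_r$, $\NAND_r$, and $\ONE_r$ state that at least one, not all, and exactly one of the arguments are true.

A relation is \emph{zero-valid} if it contains the all-zero tuple, and \emph{Horn} if it is closed under coordinatewise conjunction. It is \emph{affine} if it is closed under $\alpha\oplus\beta\oplus\gamma$, that is, if it is defined by linear equations over~$\mathbb F_2$. It is \emph{width-2 affine} if these equations can be chosen with at most two variables each. A language has one of these properties if all its relations do. We call~$\Gamma$ \emph{hard} if it is not zero-valid, not Horn, and not width-2 affine.

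\begin{theorem}[Khanna et al.~\cite{KSTW}]\label{th:kstw}
\MOS{\Gamma} is NP-complete if~$\Gamma$ is hard, and is in~P otherwise.
\end{theorem}

Problems in~P have kernels of constant size, so only hard languages concern us. A \emph{compression} is a polynomial-time map from instances to bit strings such that the string determines the answer. Every kernel is a compression. An instance with~$n$ variables over a language of arity at most~$d$ can be written with $O(n^d)$ bits, by using one bit for each possible constraint and capping the parameter at~$n$.

Circuits have fan-in two, and their size counts inputs and gates. We use three standard facts. A circuit of size~$s$ can be described by $O(s)$ clauses of width at most three, with one variable for each input and gate. The number of ones among~$n$ bits can be computed by a circuit of size~$O(n)$. A list of~$n$ words of~$b$ bits can be sorted by a circuit of size $O(nb\log^2n)$~\cite{Batcher}.

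\section{Mergeability and Clause Width}\label{sec:merge}

\begin{definition}[\cite{KW}]
A relation~$R$ is \emph{mergeable} if $\alpha\land(\beta\lor\gamma)\in R$ for all $\alpha,\beta,\gamma,\delta\in R$ with $\alpha\land\delta\le\beta\le\alpha$ and $\beta\land\gamma\le\delta\le\gamma$. A language is mergeable if all its relations are.
\end{definition}

The merged tuple lies between~$\beta$ and~$\alpha$. Hence $\OR_r$, $\NAND_r$, and all antichains, such as $\ONE_r$, are mergeable. So is the implication, being closed under $\land$ and~$\lor$. Identifying positions preserves mergeability, so constraints over a mergeable language are mergeable as well.

\begin{definition}
A relation \emph{defines a clause of width~$s$} if we can substitute constants and literals over $\xi_1,\dots,\xi_s$ for its positions so that exactly one assignment to $\xi_1,\dots,\xi_s$ is excluded. The \emph{clause width} $e(\Gamma)$ is the largest such~$s$ over all relations of~$\Gamma$.
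\end{definition}

This is cone-definability in the sense of~\cite{CJP}. The clause width of a hard language lies between~$1$ and its largest arity. By negating and repeating literals, we obtain every nonempty clause of width at most $e(\Gamma)$ from a single relation of~$\Gamma$.

Let $A\subseteq V(C)$, $\rho\in\{0,1\}^A$, and $S\subseteq V(C)\setminus A$. We write $(\rho,S)$ for the assignment that agrees with~$\rho$ on~$A$ and whose other true variables are those of~$S$. The symbol $[\rho]$ stands for the statement that the current assignment extends~$\rho$, and we treat it as one variable when counting the width of a clause. The next lemma refines the analysis of sunflower restrictions in~\cite{KW}. The new point is the bound on the widths.

\begin{lemma}\label{lem:petals}
Let~$C$ be a constraint over a hard mergeable language of clause width~$e$. Let $A\subseteq V(C)$, $P=V(C)\setminus A$, and $Z=\{\rho\in\{0,1\}^A:(\rho,\emptyset)\in C\}$. There is a set of conditions of the forms
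\begin{enumerate}
\item[(a)] $y\to y'$, with $y,y'\in P$,
\item[(b)] $\neg y_1\lor\dots\lor\neg y_s$, with $y_i\in P$ and $1\le s\le e$,
\item[(c)] $\neg[\rho]\lor\neg y_1\lor\dots\lor\neg y_s$, with $\rho\in Z$, $y_i\in P$, and $1\le s\le e-1$,
\end{enumerate}
such that an assignment whose restriction to~$A$ is in~$Z$ satisfies~$C$ if and only if it satisfies all the conditions. If $e=1$, then the converse of each implication is also one of the conditions.
\end{lemma}

\begin{proof}
For $\rho\in Z$ let $\cS_\rho=\{S\subseteq P:(\rho,S)\in C\}$, and let $\cS$ be the union of these families. We use two consequences of mergeability, both observed in~\cite{KW}.
\begin{itemize}
\item If $S\in\cS_\rho$ and $S'\in\cS_{\rho'}$, then $S\cap S'\in\cS_\rho$. To see this, merge $(\rho,S)$, $(\rho,\emptyset)$, $(\rho',S')$, $(\rho',\emptyset)$.
\item If $S,S',S''\in\cS_\rho$ and $S',S''\subseteq S$, then $S'\cup S''\in\cS_\rho$. Here we merge $(\rho,S)$, $(\rho,S')$, $(\rho,S'')$, $(\rho,S'\cap S'')$.
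\end{itemize}
For $y\in P$ let $I(y)$ be the intersection of all members of~$\cS$ that contain~$y$, and let $I(y)=\{y\}$ if there is none. Say that~$y$ \emph{implies} the elements of~$I(y)$. This is a preorder on~$P$. Call $U\subseteq P$ \emph{closed} if $I(y)\subseteq U$ for all $y\in U$. Every member of~$\cS$ is closed. If $y\in S\in\cS_\rho$, then $I(y)\in\cS_\rho$ by the first property. By the second property, therefore,
\begin{equation}\label{eq:down}
\text{every closed subset of a member of $\cS_\rho$ belongs to $\cS_\rho$.}
\end{equation}
As conditions of type~(a) we take $y\to y'$ for all $y'\in I(y)\setminus\{y\}$.

Next consider each $\rho\in Z$ and each inclusion-minimal closed set $U\notin\cS_\rho$. Note that $U\ne\emptyset$. Let $E_1,\dots,E_s$ be the equivalence classes of the preorder that lie in~$U$ and are not implied by any element of~$U$ outside the class. Pick $y_i\in E_i$, so that $U=\bigcup_iI(y_i)$. Removing one or more of the classes~$E_i$ from~$U$ leaves a closed set, which is in~$\cS_\rho$ by minimality. Substitute $\xi_i$ for the variables of~$E_i$, the constant~$1$ for the rest of~$U$, and~$0$ for $P\setminus U$. With~$\rho$ on~$A$, the only excluded assignment is $\xi_1=\dots=\xi_s=1$. Thus $s\le e$.

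If $U\notin\cS$, we add the clause $\neg y_1\lor\dots\lor\neg y_s$. Otherwise $U\in\cS_{\rho'}$ for some $\rho'\in Z$, and we add $\neg[\rho]\lor\neg y_1\lor\dots\lor\neg y_s$. In this case, substitute constants and literals of a new variable~$\xi_0$ on~$A$, so that $\xi_0=1$ gives~$\rho$ and $\xi_0=0$ gives~$\rho'$. By~\eqref{eq:down}, no assignment with $\xi_0=0$ is excluded. We have defined a clause of width $s+1$, so $s\le e-1$.

Suppose that $\sigma\in Z$ and $(\sigma,S)\in C$. Then~$S$ is closed, so the implications hold. If~$S$ contains $y_1,\dots,y_s$ for one of the pairs $(\rho,U)$ above, then $U\subseteq S$, and $U\in\cS_\sigma$ by~\eqref{eq:down}. This is impossible for type~(b), and gives $\sigma\ne\rho$ for type~(c). So all conditions hold. Conversely, suppose that $(\sigma,S)\notin C$ and that the implications hold. Then~$S$ is closed and contains a minimal closed set $U\notin\cS_\sigma$. The clause for $(\sigma,U)$ is violated.

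Finally, suppose that $y'\in I(y)$ and $y\notin I(y')$. Then~$y$ lies in a member of some~$\cS_\rho$. By~\eqref{eq:down}, $\cS_\rho$ contains $\emptyset$, $I(y')$, and $I(y)$. It does not contain $I(y)\setminus I(y')$, which is not closed. Substituting~$\rho$ on~$A$, $\xi_1$ on $I(y')$, $\xi_2$ on $I(y)\setminus I(y')$, and~$0$ elsewhere defines a clause of width two. Hence $e\ge2$.
\end{proof}

\section{Kernelization}\label{sec:upper}

We fix a hard mergeable language~$\Gamma$ of clause width~$e$, and an integer $p\ge2$ such that all relations of~$\Gamma$ that are not zero-valid have arity at most~$p$. Let $(\F,k)$ be an instance, and let~$\cN$ be the set of its constraints that are not zero-valid. We begin by collecting the variables on which a solution makes its choices. As in the sunflower argument of~\cite{KW}, we use that $k+1$ disjoint petals cannot all contain a true variable.

Let~$A$ be a set of variables and $\rho\in\{0,1\}^A$. A constraint~$C$ is \emph{open} at~$\rho$ if $A\subseteq V(C)$ and $(\rho,\emptyset)\notin C$. Greedily choose a maximal family of constraints in~$\cN$ that are open at~$\rho$ and have pairwise disjoint sets $V(C)\setminus A$. We call~$\rho$ \emph{forbidden} if this family has more than~$k$ members, or if some $C\in\cN$ with $A\subseteq V(C)$ has no satisfying assignment that extends~$\rho$. No solution extends a forbidden assignment. Otherwise~$\rho$ is \emph{allowed}, and we let $W_\rho$ be the union of the sets $V(C)\setminus A$ over the family. Then $|W_\rho|\le pk$, and $W_\rho$ meets $V(C)\setminus A$ for every $C\in\cN$ that is open at~$\rho$.

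\begin{definition}
The empty set is a \emph{core}. If~$A$ is a core with $|A|\le p-2$, $\rho\in\{0,1\}^A$ is allowed, and $w\in W_\rho$, then $A\cup\{w\}$ is a core. A \emph{state} is an assignment to a core, and~$X$ is the union of all cores. An assignment to~$X$ or to $V(\F)$ is \emph{admissible} if it extends no forbidden state.
\end{definition}

There are $O(k^j)$ cores of size~$j$. Hence the number of states and the size of~$X$ are $O(k^{p-1})$, and all these objects can be computed in polynomial time. Every solution is admissible.

\begin{lemma}\label{lem:cores}
For every constraint~$C$ of~$\F$ we can find a core $A\subseteq V(C)$ such that one of the following holds.
\begin{enumerate}
\item $C$ is open at no allowed state on~$A$. We then call~$C$ \emph{settled}.
\item $C\in\cN$ is open at some allowed state on~$A$, and $V(C)\setminus A$ consists of a single variable. We then call~$C$ \emph{forcing}.
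\end{enumerate}
\end{lemma}

\begin{proof}
A zero-valid constraint is settled with $A=\emptyset$. For $C\in\cN$, start with $A=\emptyset$. While $|A|\le p-2$ and~$C$ is open at an allowed state~$\rho$ on~$A$, add a variable of $W_\rho\cap V(C)$ to~$A$. If~$C$ is not settled at the end, then $|A|=p-1$ and~$C$ is open at an allowed state. This implies $V(C)\ne A$, and we have $|V(C)|\le p$.
\end{proof}

We can now eliminate all variables outside~$X$, except for their contribution to the weight.

\begin{lemma}\label{lem:normal}
In polynomial time we can compute a set $S_\rho\subseteq V(\F)$ of size at most~$k$ for every state~$\rho$, and a set~$\cC$ of clauses of width at most $\max\{e,2\}$ over~$X$ and the symbols~$[\rho]$, with the following property. For $\psi\in\{0,1\}^X$ let
\[
T(\psi)=\bigcup\{S_\rho:\psi\text{ extends }\rho\}.
\]
Then $(\F,k)$ has a solution if and only if some~$\psi$ satisfies~$\cC$ and has $|T(\psi)|\le k$. For every such~$\psi$, setting exactly the variables of $T(\psi)$ to true gives a solution.
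\end{lemma}

\begin{proof}
Replace each settled constraint by the conditions of Lemma~\ref{lem:petals} for its core. For a forcing constraint~$C$ with $V(C)\setminus A=\{y\}$ and each allowed state~$\rho$ on~$A$, write $[\rho]\to y$ if $(\rho,\emptyset)\notin C$, and write $\neg[\rho]\lor\neg y$ if $(\rho,\{y\})\notin C$. Also add the valid implications $[\rho]\to x$ for all states~$\rho$ and variables~$x$ with $\rho(x)=1$. We obtain a system of implications and of negative clauses of width at most $\max\{e,2\}$. On admissible assignments it is equivalent to~$\F$.

Let $S'_\rho$ be the set of variables reachable from~$[\rho]$ along the implications. Call~$\rho$ \emph{bad} if it is forbidden or $|S'_\rho|>k$. Put $S_\rho=\emptyset$ for bad states and $S_\rho=S'_\rho$ for the others. The set~$\cC$ consists of
\begin{enumerate}
\item[(i)] the clause $\neg[\rho]$ for each bad state~$\rho$;
\item[(ii)] the clause $\neg[\rho]\lor x$ for each state~$\rho$ and each $x\in S_\rho\cap X$;
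\item[(iii)] all clauses obtained from a negative clause of the system by replacing each variable~$y$ of~$\F$ with a symbol~$[\sigma]$ such that $y\in S_\sigma$.
\end{enumerate}

Let~$\phi$ be a solution and~$\psi$ its restriction to~$X$. For every state~$\rho$ that~$\psi$ extends, all variables of $S'_\rho$ are true under~$\phi$. So (i) and~(ii) hold, and $|T(\psi)|\le k$. If a clause of~(iii) were violated, then~$\phi$ would violate the negative clause it came from.

Conversely, let~$\psi$ satisfy~$\cC$, and let~$\phi$ set exactly $T(\psi)$ to true. By~(i), $\psi$ extends no bad state. Its true variables lie in $T(\psi)$ because of the implications $[\rho]\to x$, and its false variables do not, by~(ii). Thus~$\phi$ extends~$\psi$ and is admissible. It satisfies the implications by construction, and the negative clauses by~(iii). Hence it satisfies~$\F$.
\end{proof}

Let~$Y$ be the union of all sets~$S_\rho$. Then $|Y|=O(k^p)$, which already saves a factor of~$k$ over~\cite{KW}.

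\begin{theorem}\label{th:strict}
Let~$\Gamma$ be mergeable, and let its relations that are not zero-valid have arity at most $p\ge2$. Then \MOS{\Gamma} has a kernel with $O(k^p)$ variables that does not increase the parameter.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal}, we may replace all variables outside~$Y$ by the constant~$0$. We remove this constant as in~\cite{KW}. Introduce new variables $z_0,\dots,z_k$, and replace each constraint by $k+1$ copies, the $i$th of which uses~$z_i$ in place of~$0$. Every solution sets some~$z_i$ to false, and setting all of them to false costs nothing. Finally, delete duplicate constraints.
\end{proof}

To save the second factor of~$k$, we write the normal form as a CNF formula and translate it back into~$\Gamma$. The next lemma does the translation for every hard language, mergeable or not. Its gadgets are in the tradition of~\cite{Schaefer,KSTW}. What matters here is that clauses of width at most $e(\Gamma)$ need no new variables.

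\begin{lemma}\label{lem:encode}
Let~$\Gamma$ be hard. Let~$\Phi$ be a CNF formula on $n\ge1$ variables that consists of~$m$ nonempty clauses of width at most three and~$m'$ nonempty clauses of width at most $e(\Gamma)$. In polynomial time we can compute an instance of \MOS{\Gamma} that has a solution if and only if~$\Phi$ is satisfiable. It has $O(n+m)$ variables, $O(n+m+m')$ constraints, and parameter $O(n+m)$.
\end{lemma}

\begin{proof}
A \emph{gadget} is a formula whose variables are divided into inputs and private variables, together with a number~$\gamma$ such that every satisfying assignment has at least~$\gamma$ true private variables. A satisfying assignment with exactly~$\gamma$ of them is \emph{tight}. We need two gadgets. The \emph{pair gadget} has no inputs, and has private variables $x,\bar x$ whose values in tight assignments are exactly $(0,1)$ and $(1,0)$. The \emph{clause gadget} has inputs $\ell_1,\ell_2,\ell_3$, and values of the inputs extend to a tight assignment if and only if one of them is true.

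We may use constants when building gadgets. To remove the constant~$1$, take a relation of~$\Gamma$ that is not zero-valid and one of its tuples. Put a new private variable at the ones of this tuple and~$0$ elsewhere. This forces the variable to be true, so it can replace~$1$, and we increase~$\gamma$ by one. Then remove~$0$ as in Theorem~\ref{th:strict}, using $\gamma+1$ new private variables.

Since~$\Gamma$ is not Horn, some $R\in\Gamma$ has tuples $\alpha,\beta$ with $\alpha\land\beta\notin R$. Substitute constants where $\alpha$ and~$\beta$ agree, $x$ where only~$\alpha$ is true, and~$y$ where only~$\beta$ is true. The result is $x\lor y$ or $x\ne y$. In both cases, applying it to $x,\bar x$ gives a pair gadget with $\gamma=1$.

If we have $x\lor y$, the clause gadget has private variables $a_1,a_2,a_3$ and the constraints $a_i\lor a_j$ for $i\ne j$ and $a_i\lor\ell_i$ for all~$i$. Here $\gamma=2$.

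Suppose instead that we have $x\ne y$. A private variable~$u$ can be made \emph{neutral} by adding a private variable $u'\ne u$, since the two together have weight one. For any other variable~$u$ we add private variables $u',u''$ with $u\ne u'$ and $u'\ne u''$, again of total weight one. So at constant cost we can use negated variables and existentially quantified variables. Take $R\in\Gamma$ that is not width-2 affine.

If~$R$ is not affine, choose $\alpha_1,\alpha_2,\alpha_3\in R$ whose sum modulo two is not in~$R$. Substitute constants where the three tuples agree. Where~$\alpha_j$ differs from the other two, substitute $\xi_j$ if~$\alpha_j$ is true there, and $\neg\xi_j$ otherwise. We get a relation~$R'$ that contains $100$, $010$, and $001$, but not $111$. If~$R'$ misses a tuple of weight two, say $110$, then $\exists\xi_3\,R'(\xi_1,\xi_2,\xi_3)$ is $\NAND_2$. Otherwise $R'(\xi_1,\xi_2,1)$ is $\NAND_2$. Negating the arguments gives $x\lor y$ at constant cost, and we use the previous clause gadget.

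If~$R$ is affine, it is defined by its valid equations of inclusion-minimal nonempty support, and one of these has at least three variables. The projection of~$R$ to this support satisfies no other nontrivial equation, so it is exactly that parity constraint. With constants and negations we obtain the ternary parity constraints. For each nonempty $J\subseteq[3]$ we now define a private variable $b_J=1\oplus\bigoplus_{i\in J}\ell_i$, using neutral variables for intermediate results. All seven variables~$b_J$ are true if all inputs are false, and exactly three are true otherwise. This is a clause gadget.

To translate~$\Phi$, first add a new variable~$z$ and the unit clause~$z$. Take a pair gadget for each variable. Take a clause gadget for~$z$ and for each of the~$m$ clauses, with the corresponding literals as inputs, repeated if necessary. Let the parameter be the sum of the numbers~$\gamma$. Every variable is private to exactly one gadget, so in a solution all gadgets are tight. Hence the pairs describe an assignment that satisfies these clauses, and $z,\bar z$ are the constants $1,0$. Conversely, every such assignment extends to a solution. Each of the remaining~$m'$ clauses can now be written as a single constraint on existing variables, by the definition of $e(\Gamma)$.
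\end{proof}

It remains to check the condition $|T(\psi)|\le k$ without having a variable for each element of~$Y$. We use the superimposed codes of Kautz and Singleton~\cite{KS}, with a verifier of linear size. The verifier makes many look-ups in one table, a task studied in general by Holmgren and Rothblum~\cite{HR}. In our case Hall's theorem gives a direct solution.

\begin{lemma}\label{lem:count}
Fix an integer $c\ge1$. Given~$k$ and a set~$Y$ with $|Y|\le ck^c$, we can construct in time polynomial in~$k$ a circuit~$D$ of size $O(k^2)$, and for each $y\in Y$ a set $\mathrm{code}(y)$ of inputs of~$D$, such that the following holds for all $T\subseteq Y$. We have $|T|\le k$ if and only if~$D$ accepts some assignment that sets all of $\bigcup_{y\in T}\mathrm{code}(y)$ to true.
\end{lemma}

\begin{proof}
Let~$K$ be the least power of two above~$\sqrt k$, so that $2\le K\le2\sqrt k$. With $h=3c$ we have $|Y|\le K^h$, and we regard the elements of~$Y$ as words of length~$h$ over $\{0,\dots,K-1\}$. Choose a prime~$q$ with $8hk\le q\le16hk$. For a word~$z$ of length $j\le h$, let $f_z(a)=\sum_{i=1}^jz_ia^i$ over~$\mathbb F_q$. If $z\ne z'$ have the same length, then $f_z-f_{z'}$ is not constant, and so it takes each value at most~$h$ times.

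For each $j\in[h]$ the circuit has a table of inputs $B_j[a,b]$ with $a,b\in\mathbb F_q$. The set $\mathrm{code}(y)$ consists of the entries $B_j[a,f_z(a)]$ for all $j\in[h]$ and $a\in\mathbb F_q$, where~$z$ is the prefix of~$y$ of length~$j$. Split each row of each table into $\lceil q/K\rceil$ \emph{cells} of at most~$K$ consecutive entries. There are $O(k^{3/2})$ cells. The other inputs of~$D$ are the following.
\begin{itemize}
\item For each $j\in[h]$, a list~$L_j$ of~$k$ words of length~$j$. The list~$L_0$ is fixed and contains only the empty word. The \emph{candidates} of length~$j$ are the at most $kK$ extensions of words in $L_{j-1}$ by one letter.
\item For each cell, a pointer to one of its entries.
\item For each candidate~$z$, a flag and a row number~$a_z$.
\end{itemize}
The circuit checks, for every~$j$ and every candidate~$z$ of length~$j$, the one of the following statements that its flag selects: either~$z$ occurs in~$L_j$, or the entry $B_j[a_z,f_z(a_z)]$ is pointed to and has value~$0$.

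Reading the entry under a pointer takes $O(K)$ gates, which is $O(k^2)$ over all cells. This gives a list of $O(k^{3/2})$ addresses of zero entries, padded with dummies. We then have $O(k^{3/2})$ keys of $O(\log k)$ bits, each of which must occur in this list or in some~$L_j$. To test this, sort the keys together with the list items, placing list items first in case of ties, and check that every key equals its predecessor. This and the evaluation of the polynomials take $k^{3/2}(\log 2k)^{O(1)}$ gates. So~$D$ has size $O(k^2)$.

Suppose that~$D$ accepts and that the codes of all $y\in T$ are true. A prefix of such a~$y$ can never satisfy the second statement. By induction on~$j$, its prefix of length~$j$ occurs in~$L_j$. Hence $T\subseteq L_h$ and $|T|\le k$.

Conversely, let $|T|\le k$. Set to true exactly those table entries that lie in the codes of~$T$. Let~$L_j$ contain all prefixes of length~$j$ of words in~$T$, padded arbitrarily. Fix~$j$ and consider a candidate $z\notin L_j$. The polynomial~$f_z$ agrees with that of each prefix in at most~$h$ rows, so $B_j[a,f_z(a)]=0$ for at least $q-hk\ge w:=4hk$ rows~$a$. Select~$w$ of these entries. They lie in~$w$ different cells, which we call the cells of~$z$. It suffices to give each such word~$z$ one of its cells, with different words getting different cells.

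Two different words can share a cell in row~$a$ only if $f_z(a)-f_{z'}(a)$ is congruent to an integer of absolute value less than~$K$. So they share at most $2hK$ cells. Suppose that~$n$ of the words, where $1\le n\le kK$, have~$u$ cells altogether. The Cauchy--Schwarz inequality gives $(nw)^2\le u\,(nw+2hKn^2)$. Moreover,
\[
w+2hKn\le4hk+8hk^2\le w^2 .
\]
Thus $u\ge n$, and Hall's theorem provides the required cells.
\end{proof}

\begin{theorem}\label{th:fine}
Let~$\Gamma$ be a hard mergeable language of clause width~$e$, and let its relations that are not zero-valid have arity at most $p\ge3$. Then \MOS{\Gamma} has a kernel with $O(k^{p-1})$ variables, $O(k^{e(p-1)})$ constraints, and parameter $O(k^{p-1})$. If $e\ge2$, the kernel can be described with $O(k^{e(p-1)})$ bits.
\end{theorem}

\begin{proof}
Let $N=k^{p-1}\ge k^2$, and suppose first that $e\ge2$. Apply Lemma~\ref{lem:normal}, and apply Lemma~\ref{lem:count} to $Y=\bigcup_\rho S_\rho$. We build a formula~$\Phi$ whose variables include~$X$, the symbols~$[\rho]$, and the inputs and gates of~$D$. With $O(N)$ clauses of width at most three, we state that each~$[\rho]$ has its intended value and that~$D$ accepts. We add the clauses of~$\cC$, and the clause $\neg[\rho]\lor b$ whenever $b\in\mathrm{code}(y)$ for some $y\in S_\rho$. By the two lemmas, $\Phi$ is satisfiable if and only if $(\F,k)$ has a solution.

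The formula has $O(N)$ variables. The added clauses have width at most~$e$, so there are $O(N^e)$ different ones. Lemma~\ref{lem:encode} gives the kernel. It is determined by~$\Phi$, which can be written with $O(N\log N+N^e)=O(N^e)$ bits.

Now let $e=1$. By Lemma~\ref{lem:petals}, on admissible assignments the settled constraints amount to equalities $y=y'$ and unit clauses~$\neg y$. Consider a forcing constraint~$C$ with core~$A$ and remaining variable~$y$. It is open at an allowed state~$\rho$, which therefore has exactly one extension in~$C$. If some state~$\rho'$ on~$A$ had two extensions, then letting a variable switch between~$\rho$ and~$\rho'$, as in Lemma~\ref{lem:petals}, would define a clause of width two. So every allowed state on~$A$ has exactly one extension. On admissible assignments, $C$ therefore says that~$y$ equals some Boolean function~$f$ of the variables in~$A$.

Form a graph whose vertices are the variables of~$\F$ and all $O(N)$ pairs $(A,f)$, where~$A$ is a core and $f\colon\{0,1\}^A\to\{0,1\}$. Add an edge for each equality just described. Also join each $x\in A$ to $(A,f)$, where~$f$ is the projection to~$x$. The variables in a component that contains no pair lie outside~$X$ and can be set to~$0$. There are $O(N)$ other components, and we let the \emph{weight} of each be its number of variables. Then $(\F,k)$ has a solution if and only if there is an admissible $\psi\in\{0,1\}^X$ such that
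\begin{itemize}
\item all pairs in the same component evaluate to the same value under~$\psi$;
\item this value is~$0$ if the component has weight more than~$k$ or contains a variable with a unit clause;
\item the components with value~$1$ have total weight at most~$k$.
\end{itemize}
Admissibility and the first two conditions are checked with $O(N)$ gates. For the third, we count for each $\omega\in[k]$ the components of weight~$\omega$ and value~$1$, with $O(N)$ gates in total. Multiplying the counts by~$\omega$ and summing takes $O(k\log^2(2k))=O(N)$ more gates. Lemma~\ref{lem:encode} turns this circuit into the kernel.
\end{proof}

We can now state the main result. The case $d=2$ rests on the reduction of Misra et al.~\cite{MNRS}, which we recall because the output has to be a formula over~$\Gamma$.

\begin{theorem}\label{th:main}
Let $d\ge2$ and let~$\Gamma$ be a mergeable language of arity at most~$d$. Then \MOS{\Gamma} has a kernel with $O(k^{d-1})$ variables, parameter $O(k^{d-1})$, and $O(k^{d(d-1)})$ bits.
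\end{theorem}

\begin{proof}
We may assume that~$\Gamma$ is hard. The number of bits follows from the number of variables. For $d\ge3$, apply Theorem~\ref{th:fine} with $p=d$.

For $d=2$, the formula~$\F$ is equivalent to a 2-CNF formula, and we may assume that it is satisfiable. Join two variables by an edge, allowing loops, if no satisfying assignment sets both to false. The true variables of a satisfying assignment form a vertex cover. Conversely, a partial assignment extends to a model of a satisfiable 2-CNF formula whenever all its restrictions to at most two variables do. So every vertex cover contains the true variables of some satisfying assignment. We thus have an equivalent instance of \textsc{Vertex Cover}. After taking the vertices with loops into the cover, we reduce it to at most $2k$ vertices by the theorem of Nemhauser and Trotter~\cite{NT,CKJ}. Express this instance by one clause of width two for each edge and a counting circuit of size~$O(k)$. As~$\Gamma$ is not width-2 affine, it contains a binary relation with exactly three tuples. So $e(\Gamma)=2$, and Lemma~\ref{lem:encode} applies.
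\end{proof}

\section{Kernel Lower Bounds}\label{sec:lower}

We now show that the bounds of Theorems~\ref{th:fine} and~\ref{th:main} on variables and bits are optimal up to constant factors. We use circuits that, on each input, either reject or output a string. For a fixed integer $t\ge1$, the problem $t$-\textsc{Lookup} is the following.
\begin{quotation}
\noindent\textbf{Input:} A power of two~$m$, a circuit~$G$ of size at most~$m$ whose outputs are addresses of $t\log_2m$ bits, and a set~$\tau$ of addresses, given as a table of~$m^t$ bits.

\noindent\textbf{Parameter:} $m$.

\noindent\textbf{Task:} Decide whether some output of~$G$ belongs to~$\tau$.
\end{quotation}
The next lemma is the method of Tian, Pan, and Xiao~\cite{TPX}, which builds on the collision argument of Fomin and Golovach~\cite{FG}. We include a proof of the form that we need.

\begin{lemma}\label{lem:lookup}
If $t$-\textsc{Lookup} has a compression to $o(m^t)$ bits, then $\NP=\coNP$.
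\end{lemma}

\begin{proof}
We first describe a nondeterministic polynomial-time \emph{listing procedure}. It receives a circuit~$H$ with outputs of length~$n$, and at least one of its runs does not fail. Each run that does not fail returns a list of strings. If~$H$ has exactly one output string~$z$, then~$z$ is on that list.

Write $M=m^t$. For $j\le n$ and an $\mathbb F_2$-linear map~$g$ from $j$-bit strings to addresses, let $G_{j,g}$ be the circuit that applies~$g$ to the first~$j$ output bits of~$H$. Choose~$m$ polynomial in the size of~$H$, and large enough that all these circuits have size at most~$m$ and that the compression takes at most $2^{M/8}$ different values for parameter~$m$.

For $j=0,\dots,n$ we maintain a set~$L_j$ of at most $M/2$ strings of length~$j$, which contains the prefix of~$z$ if the unique output~$z$ exists. Given $L_{j-1}$, let $L'=L_{j-1}\times\{0,1\}$. Guess~$g$, and guess at most~$M$ pairs of tables $\tau,\tau'$. Check for each pair that $(m,G_{j,g},\tau)$ and $(m,G_{j,g},\tau')$ are compressed to the same string. If~$a$ is the only output of $G_{j,g}$, then each pair of tables must agree at~$a$. Let~$Z$ be the set of addresses at which all guessed pairs agree, and put $L_j=\{w\in L':g(w)\in Z\}$. Fail if $|L_j|>M/2$.

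Some guess does not fail. Let $n_a$ be the number of $w\in L'$ with $g(w)=a$. For a random linear map, $\sum_an_a^2$ has expectation at most $|L'|+|L'|^2/M\le2M$. Fix~$g$ with $\sum_an_a^2\le2M$. For every address at which some two tables with equal compressions differ, guess one such pair. Then the compression of~$\tau$ determines $\tau\cap Z$, so $|Z|\le M/8$. By Cauchy--Schwarz, $|L_j|^2\le|Z|\cdot2M\le M^2/4$. This completes the listing procedure, which returns~$L_n$.

We use it to certify that a circuit~$\varphi$ with~$n$ inputs is unsatisfiable. For $0\le r\le n$, let~$H_r$ read $r+1$ assignments and reject unless they satisfy~$\varphi$ and are affinely independent over~$\mathbb F_2$. Otherwise it outputs a canonical description of their affine hull, such as the reduced row echelon form of the vectors $(1,x)$. If the satisfying assignments of~$\varphi$ have an affine hull~$\Lambda$ of dimension~$r$, then~$\Lambda$ is the only output of~$H_r$. Running the listing procedure for all~$r$ gives a polynomially long list~$\cL$ of affine subspaces, which contains~$\Lambda$ if~$\varphi$ is satisfiable.

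Test all points of those subspaces in~$\cL$ that have at most $2|\cL|$ points, and fail if one of them satisfies~$\varphi$. Then guess a linear form~$\ell$ and check that it is non-constant on every other subspace in~$\cL$. Such a form exists, since a random one is constant on a subspace of~$u$ points with probability~$1/u$. Replace~$\varphi$ by $\varphi\land(\ell=0)$. If~$\varphi$ was satisfiable, then~$\ell$ was non-constant on~$\Lambda$, so the new circuit is satisfiable and its hull has smaller dimension. Hence a satisfiable circuit fails within $n+1$ rounds on every run. An unsatisfiable circuit has a run that survives $n+1$ rounds. So unsatisfiability is in~NP.
\end{proof}

We reduce from \textsc{Lookup} with parameter $k=O(m)$. A tree of depth $p-1$ selects one of $m^{p-1}$ leaves with only $O(m)$ true variables, and a negative clause on the leaves of~$e$ such trees reads one of $m^{e(p-1)}$ table entries. The trees play the role that the selection formulas of~\cite{KW} play for languages that are not mergeable.

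\begin{theorem}\label{th:lower}
Assume that $\NP\ne\coNP$.
\begin{enumerate}
\item[(a)] If~$\Gamma$ is hard, then \MOS{\Gamma} has no compression to $o(k^{e(\Gamma)})$ bits.
\item[(b)] Let $p\ge3$ and $e\ge2$, and let~$Q$ be any relation with $\ONE_p\subseteq Q\subseteq\OR_p$. Then \MOS{\{Q,\NAND_e\}} has no compression to $o(k^{e(p-1)})$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(m,G,\tau)$ be an instance of $t$-\textsc{Lookup}, and read an address as a sequence of~$t$ digits in~$[m]$. All~$m$ indicators of one digit can be computed with $O(m)$ gates. So there is a 3-CNF formula~$\Psi$ with $O(m)$ variables and clauses which states that~$G$ does not reject, and in which a variable $g_{i,c}$ is true exactly when the $i$th output digit is~$c$. By Lemma~\ref{lem:lookup}, it suffices to construct in polynomial time an equivalent Min Ones instance with $k=O(m)$, where~$t$ is the exponent in the statement.

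For~(a), add to~$\Psi$ the clause $\neg g_{1,c_1}\lor\dots\lor\neg g_{t,c_t}$ for each address $(c_1,\dots,c_t)\notin\tau$, and apply Lemma~\ref{lem:encode}.

For~(b), let $t=e(p-1)$. By repeating variables we get $\NAND_2$ and a variable that is forced to be false. For $r\le p$, let $Q[u_1,\dots,u_r]$ be the constraint~$Q$ with this variable in the remaining positions. It implies that some~$u_i$ is true, and it is satisfied if exactly one is true.

We first encode~$\Psi$. For each of its variables~$u$, add a variable~$\bar u$ and the constraints $Q[u,\bar u]$ and $\NAND_2(u,\bar u)$. For each clause $\ell_1\lor\ell_2\lor\ell_3$, add new variables $a_1,a_2,a_3$ and the constraints $Q[a_1,a_2,a_3]$ and $\NAND_2(a_i,\bar\ell_i)$ for $i\in[3]$. Every assignment satisfying these constraints satisfies~$\Psi$. Every model of~$\Psi$ extends to such an assignment with $O(m)$ true variables.

Write an address as $(\iota_1,\dots,\iota_e)$ with $\iota_j\in[m]^{p-1}$, and write $g_{j,r,c}$ for the variable stating that the $r$th digit of~$\iota_j$ is~$c$. For each $j\in[e]$ and each word $\nu\in[m]^r$ with $1\le r\le p-1$, create variables $x^j_\nu$ and~$y^j_\nu$. Let $\nu|i$ denote the prefix of length~$i$, and add the constraints
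\[
Q[y^j_{\nu|1},\dots,y^j_{\nu|r},x^j_\nu]
\qquad\text{and}\qquad
\NAND_2(g_{j,r,\nu_r},\,y^j_\nu).
\]
Finally, add $\NAND_e(x^1_{\iota_1},\dots,x^e_{\iota_e})$ for every address $(\iota_1,\dots,\iota_e)\notin\tau$.

Consider any satisfying assignment, and let $(\iota_1,\dots,\iota_e)$ be the output of~$G$ that it describes. The $\NAND_2$ constraints force $y^j_\nu=0$ for all nonempty prefixes~$\nu$ of~$\iota_j$. Hence $x^j_{\iota_j}=1$ for all~$j$, and the address belongs to~$\tau$.

Conversely, let $(\iota_1,\dots,\iota_e)\in\tau$ be an output of~$G$, and take a corresponding model of~$\Psi$. Set $x^j_\nu=1$ exactly when~$\nu$ is a prefix of~$\iota_j$. Set $y^j_\nu=1$ exactly when~$\nu$ is not a prefix of~$\iota_j$ but becomes one on deleting its last digit. Each $Q$-constraint of the trees then has exactly one true argument. This is $x^j_\nu$ if~$\nu$ is a prefix of~$\iota_j$, and otherwise it is the $y$-variable at the first digit where~$\nu$ and~$\iota_j$ differ. If $y^j_\nu=1$, then $\nu_r$ is not the $r$th digit of~$\iota_j$, so the $\NAND_2$ constraints hold. The only true leaf variables~$x^j_\nu$ are those of our address, so the $\NAND_e$ constraints hold. Each level of each tree has exactly~$m$ true variables. Thus a parameter $k=O(m)$ suffices.
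\end{proof}

\begin{theorem}\label{th:tight}
Assume that $\NP\ne\coNP$.
\begin{enumerate}
\item[(a)] For every $d\ge2$, the language $\Gamma=\{\OR_d,\NAND_d\}$ is mergeable, and \MOS{\Gamma} has neither a compression to $o(k^{d(d-1)})$ bits nor a kernel with $o(k^{d-1})$ variables.
\item[(b)] For all $p\ge3$ and $e\ge2$, the language $\Gamma=\{\ONE_p,\NAND_e\}$ is hard, mergeable, and of clause width~$e$, and \MOS{\Gamma} has neither a compression to $o(k^{e(p-1)})$ bits nor a kernel with $o(k^{p-1})$ variables.
\end{enumerate}
\end{theorem}

\begin{proof}
The bounds on bits follow from Theorem~\ref{th:lower}, using its first part for $d=2$ and its second part otherwise. In~(a), a kernel with~$n$ variables can be written with $O(n^d)$ bits, which gives the bound on variables.

In~(b), every relation obtained from $\ONE_p$ by substituting literals and constants is defined by a linear equation over the rationals. If three corners of a square satisfy such an equation, so does the fourth. Thus $\ONE_p$ defines no clause of width two or more, and $e(\Gamma)=e$. Given a kernel with~$n$ variables, we keep only a basis of the equations of its $\ONE_p$ constraints, as in~\cite{JP}. At most $n+1$ of them remain. The instance can then be written with $O(n\log n+n^e)=O(n^e)$ bits, so $n=o(k^{p-1})$ is impossible.
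\end{proof}

For languages of clauses, the same arguments determine the exponent of every individual language.

\begin{corollary}\label{cor:clauses}
Let~$\Gamma$ consist of positive clauses of largest width $p\ge2$, negative clauses of largest width $q\ge0$, and possibly the implication. Put $\theta=\max\{p,\,q(p-1)\}$. Then \MOS{\Gamma} has a kernel with $O(k^\theta)$ constraints. Unless $\NP=\coNP$, it has no compression to $o(k^\theta)$ bits.
\end{corollary}

\begin{proof}
The language is hard and mergeable, with $e(\Gamma)=\max\{p,q\}$. In the proof of Lemma~\ref{lem:normal}, a settled positive clause needs no conditions, a forcing one yields only an implication, and the other constraints can be kept as they are. So the clauses of type~(iii) have width at most~$q$, and $|\cC|=O(k^p+k^{q(p-1)})$. To express $|T(\psi)|\le k$, take a new variable~$y'$ for each $y\in Y$, the $O(k^p)$ clauses $\neg[\rho]\lor y'$ for $y\in S_\rho$, and a counting circuit. Add the definitions of the symbols~$[\rho]$ and apply Lemma~\ref{lem:encode}.

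The lower bound is Theorem~\ref{th:lower}(b) with $Q=\OR_p$ if $p\ge3$ and $q\ge2$. In the other cases $\theta=\max\{p,q\}$, and it is Theorem~\ref{th:lower}(a).
\end{proof}

For example, for $d\ge3$, adding forbidden pairs to $d$-\textsc{Hitting Set} raises the exponent of the kernel size from~$d$ to $2d-2$.

\section{Conclusions}\label{sec:concl}

For mergeable languages of arity~$d$, and assuming $\NP\ne\coNP$, the best possible general kernel has $\Theta(k^{d-1})$ variables and $\Theta(k^{d(d-1)})$ bits. Thus the classical bound of $O(k^{d-1})$ elements for $d$-\textsc{Hitting Set} holds on the whole positive side of the dichotomy of Kratsch and Wahlstr\"om. Although it is far from optimal for \textsc{Hitting Set} itself~\cite{SX}, it is optimal for the class.

Two questions remain. First, the kernel of Theorem~\ref{th:main} raises the parameter. For kernels that do not, we have $O(k^d)$ variables, and for $d\ge3$ we do not know whether $O(k^{d-1})$ is possible. Second, our bounds are optimal for each~$d$, and for each pair $p\ge3$, $e\ge2$, but not for every single language. A complete table of exponents would also have to deal with sparsification in terms of the number of variables. Indeed, for any Boolean relation~$R$, the relation $\{(\alpha,\neg\alpha):\alpha\in R\}$ is an antichain and hence mergeable, and satisfiability of a formula over~$R$ with~$n$ variables becomes a Min Ones instance over this relation with $k=n$.

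\end{document}
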